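\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Po}{\textsc{Optimal Cost}}
\newcommand{\Pt}{\textsc{Good Action}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{How hard is it to control\\ restless bandits with two states?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restless bandits are a standard model for sharing a scarce resource among projects that keep changing while they wait. An instance consists of $n$ independent Markov decision processes, the \emph{arms}, exactly $m$ of which must be activated at every time step. Papadimitriou and Tsitsiklis proved in the 1990s that minimizing the expected cost is PSPACE-hard, whereas the best known upper bound is exponential time. In this paper we close this gap. We prove that the problem is \emph{EXPTIME-complete}, for both the average and the discounted cost, even if \emph{every arm has only two states}. It therefore has no polynomial-time algorithm, without any complexity assumption. This remains true under Whittle's indexability condition, which all discounted two-state arms satisfy. We then turn to approximation. For $m=1$, arms with at most nine states, and costs in $\{0,1\}$, we prove that it is EXPTIME-hard to tell an optimal cost close to $0$ from an optimal cost of at least almost $1$, and also to find the first action of a nearly optimal policy.
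\end{abstract}

\section{Introduction}

In many scheduling tasks a controller looks after a large number of objects, such as machines, communication channels or patients, and can attend to only some of them at a time. The objects evolve randomly and independently, and they do so also while they are left alone. Whittle~\cite{Whittle} proposed the following model for this situation.

\begin{definition}[Restless bandit]
An \emph{arm} is a finite Markov decision process with an initial state and two actions, \emph{passive}~$(0)$ and \emph{active}~$(1)$. For every state and action it specifies a cost and a distribution of the next state. A \emph{restless bandit} consists of $n$ arms and an integer $m\le n$. At every time step $t=0,1,\ldots$ a controller observes all states, activates exactly $m$ arms, and pays the sum of the costs of all arms. The arms then move independently.
\end{definition}

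If $m=1$ and passive arms neither move nor cost anything, the discounted problem is solved by the index rule of Gittins~\cite{Gittins}. Whittle extended this rule, as a heuristic, to the restless arms that he called \emph{indexable}. Weber and Weiss~\cite{WW} gave a condition under which the heuristic is asymptotically optimal, and Guha, Munagala and Shi~\cite{GMS} obtained constant-factor approximations for special classes of arms. We refer to the review of Ni\~no-Mora~\cite{NM} for the large literature that followed.

The basic negative result is due to Papadimitriou and Tsitsiklis~\cite{PT}. They showed that controlling certain queueing networks is EXPTIME-complete, and that the restless bandit problem is PSPACE-hard even with deterministic transitions. To the best of our knowledge this is still the strongest lower bound for restless bandits (see~\cite[Section~4]{NM}), and it leaves two questions open. The first is the exact complexity of the problem, which lies between PSPACE and EXPTIME. The second is whether the problem is hard when the arms are small. In applications an arm often has just two states; in the field study of Mate et al.~\cite{Mate}, for example, a participant in a health programme is either engaged or not. We are not aware of any published hardness result for two-state arms, not even NP-hardness.

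Succinctly described Markov decision processes are known to be EXPTIME-complete in general~\cite{Littman}, through games such as those of Stockmeyer and Chandra~\cite{SC}. In those processes, however, one transition may depend on several state variables. An arm sees nothing but its own state and its own action. Independence is an obstacle to hardness proofs elsewhere too; for instance, the \#P-hardness of minimizing the completion times of independent stochastic jobs was established only recently~\cite{MPUZ}.

Akrida et al.~\cite{Akrida} overcome this obstacle for \emph{stochastic temporal graphs}, whose edges appear according to independent Markov rules with bounded memory. To show that the best routing policy is \#P-hard to evaluate, they let edges use their memory to freeze one bit each, and they add a bypass whose edges appear with exponentially small probability. The expected cost then reveals the probability of a \emph{joint event} of many independent components, although no component ever looks at another. Our two-state reduction also involves a joint event, and we let the controller select the components that take part in it. The probability of the event then depends on her whole move. It can thus be used to check the move, and the check can be repeated for exponentially many steps.

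\medskip
\noindent\textbf{Our contribution.}
In the first part of the paper we answer both questions above. Section~\ref{sec:two} proves that computing the optimal cost is EXPTIME-complete even if all arms have two states (Theorem~\ref{thm:two}). In our reduction, the controller is forced to change the states of many arms at every step, and each change fails with a tiny probability. The linear effect of the failures on the cost cancels exactly. What remains is the probability that all changes fail together, and a suitable choice of costs turns this product into a penalty for every incorrect move.

The failures also introduce noise. Hence we cannot reduce from an ordinary alternating computation, in which a random opponent may win with only doubly exponentially small probability. In Section~\ref{sec:games} we prepare a game with a constant gap instead. It is a scaled-up form of the interactive proof of Goldwasser, Kalai and Rothblum~\cite{GKR}, and we claim no novelty for that protocol.

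In the second part of the paper, in Section~\ref{sec:approx}, we consider approximation with a single active arm. For arms with at most nine states and costs in $\{0,1\}$, it is EXPTIME-hard to distinguish an optimal cost of at most $2^{-\kappa}$ from one of at least $1-2^{-\kappa}$ (Theorem~\ref{thm:gap}). As in~\cite{PT}, the arms communicate by competing for the activation. In our construction they identify each other by the lengths of exponentially long waiting times.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\mathbf 1[\cdot]$ for the indicator of an event. All numbers in an instance are rational and are given in binary. A \emph{policy} may use randomness and the whole history. Denote by $C_H$ its expected total cost in the steps $0,\ldots,H-1$. We consider two criteria.

\begin{description}
\item[Average cost.] The cost of the policy is $\limsup_{H\to\infty}C_H/H$.
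\item[Discounted cost.] A factor $\beta\in(0,1)$ is part of the input, and the (normalized) cost of the policy is
\begin{equation}\label{eq:abel}
(1-\beta)\sum_{t\ge0}\beta^t\,\E[\text{cost of step }t]\;=\;(1-\beta)^2\sum_{H\ge1}\beta^{H-1}C_H .
\end{equation}
\end{description}
In both cases $\OPT$ is the infimum over all policies.

\subsection{The problems}

\begin{problem}[\Po]
Given a restless bandit and a rational number $\tau$, decide whether $\OPT\le\tau$.
\end{problem}

\begin{problem}[\Pt]
Given a restless bandit and a rational number $\alpha>0$, find a set of $m$ arms that is the first action of some policy with cost at most $\OPT+\alpha$.
\end{problem}

A restless bandit is a Markov decision process with exponentially many states and actions. Under either criterion, the optimal cost of a finite Markov decision process is given by a linear program whose size is polynomial in that of the process~\cite[Chapters~6 and~9]{Puterman}. This gives the upper bound.

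\begin{observation}\label{obs:upper}
\Po\ is in EXPTIME.
\end{observation}

Consider now a single discounted arm that pays an additional charge $\lambda$ for each activation. Let $\Delta_\lambda(s)$ be its optimal cost from state $s$ when the first action is active, minus that when the first action is passive. The arm is \emph{indexable} if the set $\{s:\Delta_\lambda(s)\ge0\}$ grows from the empty set to the whole state space as $\lambda$ increases. The next fact is folklore.

\begin{observation}\label{obs:index}
Every discounted arm with two states is indexable.
\end{observation}
\begin{proof}
The function $\lambda\mapsto\Delta_\lambda(s)$ is continuous and has finitely many linear pieces. On a piece where the stationary policy $\pi$ is optimal, its slope is the change in the discounted number of activations caused by being active rather than passive at $s$ once, and then following $\pi$. This has the same sign as the change caused by being active rather than passive at \emph{every} visit to $s$, while keeping the action of $\pi$ at the other state. The latter change is positive, since one of the two policies compared is either always active or always passive. Thus all slopes are positive.
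\end{proof}

\paragraph*{How independent arms can check a joint constraint.}
The following calculation illustrates our main reduction. Suppose that every arm carries a weight $w$, and that the controller must select two arms. A selected arm fails with probability $\eta(1+\theta w)$, and one unit is paid if both fail. In addition, a selected arm has its own cost $-\eta^2(\theta w-\theta^2w^2/2)$. The expected cost of selecting the weights $w$ and $w'$ is
\[
\eta^2\Big((1+\theta w)(1+\theta w')-\theta w-\theta w'+\tfrac{\theta^2}{2}(w^2+w'^2)\Big)
=\eta^2\Big(1+\tfrac{\theta^2}{2}(w+w')^2\Big).
\]
So the controller is asked to solve the equation $w+w'=0$. In Section~\ref{sec:two} she selects many arms, the equation describes one step of a computation, and the payment for a joint failure arises from the requirement that exactly $m$ arms be active.

\section{Exponential computations against a fair coin}\label{sec:games}

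Throughout the rest of the paper we fix a language $L$ in EXPTIME and an input $x$. ``Polynomial'' refers to the length of $x$, and to the parameter $\kappa$ where it occurs.

\subsection{A verifier with polynomial memory}

\begin{definition}[Verifier]
A \emph{verifier} consists of an initial state (a bit string), a number $T_0$ of steps, and a Boolean circuit that computes the next state from the current state, a coin bit and a prover bit. In each step the fair coin is tossed publicly, and then the prover chooses her bit. The verifier \emph{accepts} if the first bit of its state is $1$ after $T_0$ steps.
\end{definition}

The next lemma is the protocol of~\cite{GKR} applied to a computation table. We include a proof for completeness. It uses the \emph{sum-check protocol}~\cite{LFKN}, which does the following for a polynomial $G$ in $\nu$ variables over a finite field $\mathbb F$, of degree at most $d$ in each variable. Using public coins and $\mathrm{poly}(\nu,d)$ field operations, and without evaluating $G$, it either rejects a claim $\sum_{y\in\{0,1\}^\nu}G(y)=v$ or replaces it by a claim $G(r)=v'$ for some $r\in\mathbb F^\nu$. An honest prover always turns a true claim into a true claim. A false claim becomes a true one with probability at most $\nu d/|\mathbb F|$.

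\begin{lemma}\label{lem:verifier}
Given $x$ and $\kappa$, one can construct in polynomial time a verifier, with $T_0$ in binary, with the following properties. If $x\in L$, some prover makes it accept for all outcomes of the coins. If $x\notin L$, every prover makes it accept with probability at most $2^{-\kappa}$.
\end{lemma}
\begin{proof}
Take a deterministic one-tape machine that decides whether $x\in L$ in fewer than $2^q-1$ steps, where $q$ is polynomial. We may assume that it finishes on cell $0$, after erasing that cell, and then stays there. Write its configurations as rows of $2^q$ symbols from a fixed alphabet $\Sigma$, indexed cyclically by $\{0,1\}^q$. Each symbol is a fixed function $\varphi$ of the three nearest symbols of the previous row.

Let $\mathbb F$ have $2^s$ elements, where $s=2\cdot3^j$; the polynomial $X^s+X^{s/2}+1$ is irreducible over $\mathbb F_2$~\cite{vanLint}, so $\mathbb F$ is explicit. Embed $\Sigma$ in $\mathbb F$ and interpolate $\varphi$ by a polynomial of constant degree. Let $u_t:\mathbb F^q\to\mathbb F$ be the multilinear extension of row $t$. The polynomials
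\begin{align*}
\mathrm{eq}(y,y')&=\prod_i\big(y_iy'_i+(1-y_i)(1-y'_i)\big),\\
\mathrm{nx}(y,y')&=\prod_i y_i(1-y'_i)+\sum_{l}(1-y_l)y'_l\prod_{i<l}y_i(1-y'_i)\prod_{i>l}\mathrm{eq}(y_i,y'_i)
\end{align*}
are, on Boolean arguments, the indicators of $y'=y$ and of $y'=y+1 \bmod 2^q$. Therefore
\[
u_t(z)=\sum_{y,y',y''\in\{0,1\}^q}\mathrm{eq}(z,y')\,\mathrm{nx}(y,y')\,\mathrm{nx}(y',y'')\,
\varphi\big(u_{t-1}(y),u_{t-1}(y'),u_{t-1}(y'')\big),
\]
since both sides are multilinear in $z$ and agree on $\{0,1\}^q$.

The verifier maintains a claim $u_t(z)=v$. Initially $t=2^q$, $z=0$, and $v$ is the accepting symbol. By sum-check it reduces the claim to one about the summand at a point $(y,y',y'')\in\mathbb F^{3q}$. Let $\Gamma$ be the curve of degree at most two that passes through $y,y',y''$ at three fixed parameter values. The prover sends a polynomial $g$ of degree at most $2q$, supposedly $u_{t-1}\circ\Gamma$. The verifier checks the claim about the summand using the three values of $g$, picks a random $e\in\mathbb F$, and continues with the claim $u_{t-1}(\Gamma(e))=g(e)$. When $t=0$ it checks the claim directly. This is possible because row $0$ has only polynomially many non-blank symbols.

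An honest prover keeps true claims true. If a false claim about the summand passes the check, then $g\ne u_{t-1}\circ\Gamma$, and these polynomials agree at no more than $2q$ points. Thus a false claim about row $t$ becomes a true claim about row $t-1$ with probability $O(q/|\mathbb F|)$. The total error $O(q2^q/|\mathbb F|)$ is at most $2^{-\kappa}$ for some $s=O(q+\kappa)$. The protocol uses polynomial space and exponential time, so one step of it is computed by a circuit of polynomial size. We make its final states absorbing and let $T_0$ be a bound on its running time.
\end{proof}

\subsection{Linear games}

\begin{definition}[Linear game]
A \emph{linear game} consists of integers $p$ and $T$, a configuration $c_0\in\{0,1\}^p$, and affine forms $E_0,E_1,\ldots$ with integer coefficients in $(c,c')\in\{0,1\}^p\times\{0,1\}^p$. In every round a fair coin $\xi\in\{-1,+1\}$ is tossed, and then the player moves from the current configuration $c$ to a configuration $c'$ of her choice. The move is \emph{legal for $\xi$} if $E_0(c,c')+\xi=0$ and $E_j(c,c')=0$ for all $j\ge1$.

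The game is \emph{winning} if, from $c_0$, some strategy makes legal moves forever, whatever the coins are. It is \emph{losing} if, from every configuration and for every strategy, the first $T$ moves are all legal with probability at most $1/4$.
\end{definition}

\begin{lemma}\label{lem:linear}
Given $x$, one can construct in polynomial time a linear game, with $T$ in binary, which is winning if $x\in L$ and losing if $x\notin L$.
\end{lemma}
\begin{proof}
Take the verifier of Lemma~\ref{lem:verifier} with $\kappa=2$, and add a counter to its state. While the counter is less than $T_0$, a round performs one step and increments the counter. Otherwise the round is allowed only if the first bit of the verifier's state is $1$, and it resets the verifier and the counter. If $x\in L$, the honest prover can continue forever. If $x\notin L$, then from any state a reset is due within $T_0+1$ rounds, and the next reset is allowed with probability at most $1/4$. We set $T=2T_0+2$.

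A circuit of NAND gates computes the new state and a bit saying whether the round is allowed. Let a configuration consist of a state, a coin bit $c_1$, a prover bit, and two bits $z,z'$ for every gate. The circuit reads the state from $c$, and everything else from $c'$. For bits $y,y',z$, the equation $y+y'+2z-z'=2$ has a solution $z'\in\{0,1\}$ exactly when $z$ is the NAND of $y$ and $y'$. We impose this equation for every gate. We also equate the state bits of $c'$ with the corresponding output gates, and require the ``allowed'' gate to be $1$. Finally, we put $E_0=2c'_1-1$.
\end{proof}

We may add unused bits to the configurations, and so we assume that $p$ is larger than any absolute constant needed below.

\section{Computing the optimal cost with two states}\label{sec:two}

In this section we fix a linear game and simulate it by a restless bandit with $n=6p+6$ two-state arms, of which $m=3p+3$ are active. Put $k=2p$ and $\sigma_t=(-1)^t$. The constants in the $O(\cdot)$ notation are absolute.

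\subsection{The construction}

There are $4p$ \emph{memory arms} $P_{j,b}$ and $Q_{j,b}$, where $j\in[p]$ and $b\in\{0,1\}$. Their states are $0$ and $1$. They form two registers $P$ and $Q$, and two arms with the same letter and the same $j$ form a \emph{pair}. A register \emph{holds} $c\in\{0,1\}^p$ if, for every $j$, its arm $(j,c_j)$ is in state $1$ and its arm $(j,1-c_j)$ is in state $0$. At an even time, the memory \emph{represents} $c$ if $P$ holds $c$ and all arms of $Q$ are in state $0$. At an odd time, it represents $c$ if $Q$ holds $c$ and all arms of $P$ are in state $1$.

To pass from $c$ to $c'$ at an even time, one changes the arms of $A^+(c,c')$ from $0$ to $1$. At an odd time, one changes the arms of $A^-(c,c')$ from $1$ to $0$. Here
\[
A^+(c,c')=\{P_{j,1-c_j},\,Q_{j,c'_j}:j\in[p]\},\qquad
A^-(c,c')=\{Q_{j,c_j},\,P_{j,1-c'_j}:j\in[p]\}.
\]
Both sets have $k$ elements. The usual digit encoding for subset sum~\cite{Karp} expresses the legality of such a move by one equation.

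\begin{lemma}\label{lem:weights}
One can compute in polynomial time rational weights $w_i^+,w_i^-$ for the memory arms $i$, with the following property for each of the two signs. For every set $A$ of $k$ memory arms and every $\xi\in\{-1,+1\}$, the number $\xi+\sum_{i\in A}w_i^\pm$ is an integer. It is zero if and only if $A=A^\pm(c,c')$ for a move from $c$ to $c'$ that is legal for $\xi$.
\end{lemma}
\begin{proof}
Let $y$ be the indicator vector of $A$. Then $A$ has the form $A^+(c,c')$ exactly when $y$ sums to $1$ on every pair, and in this case $c_j=y(P_{j,0})$ and $c'_j=y(Q_{j,1})$. For $A^-$ the roles of $c$ and $c'$ are exchanged. Substituting into the forms of the game, we obtain integer affine forms $F_0,F_1,\ldots$ in $y$ such that the condition of the lemma reads $F_0(y)+\xi=0$ and $F_j(y)=0$ for $j\ge1$.

Choose an integer $R$ with $R>1+|F_j(y)|$ for all $j$ and all Boolean $y$, and put $F=\sum_jR^jF_j$. Then $F(y)+\xi=0$ if and only if all equations hold, because the left-hand side of the first violated equation is not divisible by $R$. Let the weight of $i$ be the coefficient of $y_i$ in $F$, plus $F(0)/k$.
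\end{proof}

Let $W=1+\big\lceil\sum_i(|w_i^+|+|w_i^-|)\big\rceil$, and define
\[
\theta=\frac1{n^3TW^3},\qquad \eta=\theta^3,\qquad \delta=\eta^2,\qquad
\Lambda=\frac32\,\delta\eta^k,\qquad \mu=\frac{\Lambda\theta^2}{4p}.
\]
All these numbers have polynomially many bits. For later use we note that
\begin{equation}\label{eq:errors}
\Lambda\theta^3W^3+\Lambda n\eta=O\Big(\frac{\mu}{nT}\Big).
\end{equation}

A memory arm whose action equals its state keeps that state. Otherwise we say that the arm is \emph{switched}, \emph{upwards} if its state is $0$ and \emph{downwards} if its state is $1$. Let $w=w_i^+$ in the first case and $w=w_i^-$ in the second, and put
\[
f_i=\eta(1+\theta w),\qquad v_i=-\Lambda\Big(\theta w-\frac{\theta^2w^2}{2}\Big).
\]
The switch costs $1+f_i+v_i$. It \emph{fails}, leaving the state unchanged, with probability $f_i$, and otherwise it changes the state. The only other cost of the memory is that every arm of $Q$ pays $\mu$ per step while in state $1$.

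The remaining $k+6$ arms are \emph{auxiliary}. Their transitions do not depend on their actions.
\begin{itemize}
\item There are $k+2$ \emph{clock arms}, which alternate between the states ``even'' and ``odd''.
\item There is one \emph{free arm}, whose state is irrelevant.
\item There is one \emph{coin arm} with state $\gamma_t\in\{-1,+1\}$. It keeps its state with probability $(1+3\theta)/2$.
\item There are two arms $h^+$ and $h^-$. At every time $t\ge1$, each of them is independently \emph{rare} with probability $\delta$ and \emph{usual} otherwise.
\end{itemize}
Their costs are given in the next table, whose last four columns are explained in Section~\ref{sec:decomp}.

\begin{center}
\begin{tabular}{l|cc|cc|cc}
 & \multicolumn{2}{c|}{cost} & \multicolumn{2}{c|}{$t$ even} & \multicolumn{2}{c}{$t$ odd}\\
arm and state & passive & active & default & penalty & default & penalty\\ \hline
clock, even & 0 & 4 & passive & 2 & & \\
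clock, odd & 4 & 0 & & & active & 2\\
free & 0 & 0 & active & 2 & passive & 2\\
coin, $+1$ & 0 & 1 & active & 1 & passive & 3\\
coin, $-1$ & 1 & 0 & active & 3 & passive & 1\\
$h^+$, usual & 0 & 4 & passive & 2 & passive & 6\\
$h^-$, usual & 4 & 0 & active & 6 & active & 2\\
$h^\pm$, rare & 0 & 0 & active & 2 & passive & 2
\end{tabular}
\end{center}

Initially the memory represents $c_0$, the clocks are even, $\gamma_0=+1$, and $h^\pm$ are usual. The coins of the game will be $\xi_t=\sigma_t\gamma_t$. Given the past, the expectation of $\xi_{t+1}$ is $-3\theta\xi_t$.

The intuition is as follows. The clocks force the number of active memory arms to alternate between $3p$ and $p$, so that $k$ switches are needed at every step. If all of them fail, and the appropriate arm $h^\pm$ is rare at the next step, then the memory is off its target by one arm in the wrong direction. This costs $1$ or $2$, depending on the next coin. Since the next coin is slightly correlated with the current one, the expected loss depends both on the switched set and on $\xi_t$.

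\subsection{A decomposition of the cost}\label{sec:decomp}

Fix any policy. At time $t$, let $N_t$ be the number of memory arms in state $1$, and let $Q_t$ be the number of those in register $Q$. Let $B_t$ be the number of active memory arms, $A_t$ the set of switched arms, and $V_t=\sum_{i\in A_t}v_i$. A switch is \emph{wrong} if it is downwards at an even time or upwards at an odd time.

As in Whittle's relaxation~\cite{Whittle}, we put a price on activation. The \emph{reduced cost} of action $a$ for an auxiliary arm is its cost minus $2\sigma_ta$. The action of smaller reduced cost is the \emph{default}, and the difference is the \emph{penalty} for taking the other action. These are the entries of the table. If all auxiliary arms take their defaults, then $B_t$ equals
\[
B_t^*=\begin{cases}3p-\mathbf 1[h^+\text{ is rare at time }t]&\text{if $t$ is even,}\\
p+\mathbf 1[h^-\text{ is rare at time }t]&\text{if $t$ is odd.}\end{cases}
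\]
Let $e_t$ be the sum of the penalties incurred at time $t$, plus $2(1+f_i)$ for every wrong switch $i$. Step $t$ is \emph{regular} if $e_t=0$. A regular step has $B_t=B_t^*$ and makes exactly $\sigma_t(B_t^*-N_t)$ switches, none of them wrong. The table shows that
\begin{equation}\label{eq:K}
e_t\ \ge\ K_t:=\frac{3-\xi_t}{2}\in\{1,2\}\qquad\text{if step $t$ is not regular.}
\end{equation}
We write $\E_t$ for expectation conditional on the history up to and including the action at time $t$.

\begin{lemma}\label{lem:telescope}
For every policy and every $H$,
\[
C_H=H\Big(k+\frac12-2\delta\Big)+\E\sum_{t<H}(e_t+V_t+\mu Q_t)+O(n).
\]
\end{lemma}
\begin{proof}
Put $d_i=1$ for an upward switch and $d_i=-1$ for a downward one. Then
\[
\sum_{i\in A_t}d_i=B_t-N_t\qquad\text{and}\qquad \sum_{i\in A_t}d_if_i=B_t-\E_t[N_{t+1}].
\]
Moreover $1=\sigma_td_i+2\cdot\mathbf 1[i\text{ is wrong}]$. Since $\sigma_{t+1}=-\sigma_t$, it follows that
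\[
\sum_{i\in A_t}(1+f_i)=2\sigma_tB_t+\big(\E_t[\sigma_{t+1}N_{t+1}]-\sigma_tN_t\big)+2\sum_{i\text{ wrong}}(1+f_i).
\]
The middle term telescopes in expectation and contributes $O(n)$ in total. Now $B_t$ is $m$ minus the number of active auxiliary arms. Hence $2\sigma_tB_t$ plus the auxiliary costs equals $2\sigma_tm$ plus the reduced costs. The terms $2\sigma_tm$ sum to $O(n)$.

It remains to add up the reduced costs of the defaults, which do not depend on the policy. When the coin arm is uniform and $h^\pm$ are rare with probability $\delta$, their expected sum is $-\frac{11}2-2\delta$ at even times and $2k+\frac{13}2-2\delta$ at odd times. The mean of these two numbers is $k+\frac12-2\delta$. As $\E[\gamma_t]=(3\theta)^t$, the initial state changes the total by $O(1)$.
\end{proof}

We now name the steps that simulate the game. Step $t$ is \emph{clean} if it is regular, both arms $h^\pm$ are usual, and $N_t=p$ for even $t$ or $N_t=3p$ for odd $t$. A clean step switches exactly $k$ arms. Let $S_t$ be the sum of their weights, using $w^+$ for even $t$ and $w^-$ for odd $t$. Step $t$ is \emph{perfect} if it is clean, $S_t+\xi_t=0$, and $Q_t=p\cdot\mathbf 1[t\text{ odd}]$.

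\begin{lemma}\label{lem:perfect}
At a perfect step $t$ the memory represents some configuration $c$, and $A_t$ is the set $A^\pm(c,c')$ of a move that is legal for $\xi_t$. If step $t+1$ is clean, then the memory represents $c'$ at time $t+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weights}, $A_t=A^\pm(c,c')$ for a legal move. If $t$ is even, then $Q$ has no arm in state $1$ and $P$ has $p$ such arms. The arms $P_{j,1-c_j}$ are switched upwards, so they are in state $0$. Hence $P$ holds $c$. If $t$ is odd, then $Q$ has $p$ arms in state $1$, and so all arms of $P$ are in state $1$. The arms $Q_{j,c_j}$ are switched downwards, and hence $Q$ holds $c$. If step $t+1$ is clean, then $N_{t+1}=B_t$, so no switch has failed.
\end{proof}

Let $J_{t+1}$ be the indicator of the following joint event: step $t$ is clean, all its $k$ switches fail, and at time $t+1$ the arm $h^-$ (if $t$ is even) or $h^+$ (if $t$ is odd) is rare. Put $J_0=0$. If $J_t=1$, then $\sigma_t(B_t^*-N_t)=-1$, so step $t$ cannot be regular. Thus~\eqref{eq:K} gives
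\begin{equation}\label{eq:I}
e_t-K_tJ_t\ \ge\ I_t:=\mathbf 1[\text{step $t$ is not regular and }J_t=0].
\end{equation}
We charge the cost $K_{t+1}J_{t+1}$ to step $t$, and compare it with a baseline $b_t$. Define
\begin{align*}
b_t&=\Lambda\big(1+\theta\xi_t-\theta^2/2\big)+\mu p\cdot\mathbf 1[t\text{ odd}],\\
z_t&=\E_t[K_{t+1}J_{t+1}]+V_t+\mu Q_t-b_t,\\
C^*&=k+\tfrac12-2\delta+\Lambda\big(1-\theta^2/2\big)+\mu p/2 .
\end{align*}
Since $\sum_t|\E[\xi_t]|=O(1)$, Lemma~\ref{lem:telescope} becomes
\begin{equation}\label{eq:main}
C_H=HC^*+\E\sum_{t<H}\big(e_t-K_tJ_t+z_t\big)+O(n).
\end{equation}

\begin{lemma}\label{lem:z}
We always have $|z_t|\le4\Lambda$. Furthermore,
\begin{enumerate}
\item if step $t$ is perfect, then $|z_t|\le\Lambda\theta^3W^3$;
\item if step $t$ is clean but not perfect, then $z_t\ge\mu-\Lambda\theta^3W^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that step $t$ is clean, and let $w_i$ be the weights of its switches. The failures, the arms $h^\pm$ and the coin arm move independently, and $\E_t[K_{t+1}]=\frac32(1+\theta\xi_t)$. Therefore
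\begin{equation}\label{eq:product}
\E_t[K_{t+1}J_{t+1}]=\Lambda(1+\theta\xi_t)\prod_{i\in A_t}(1+\theta w_i).
\end{equation}
This is at most $\Lambda e^{\theta W}\le2\Lambda$, and the left-hand side is zero if the step is not clean. For every step we have $|V_t|\le2\Lambda\theta W\le\Lambda$, $0\le\mu Q_t\le\Lambda$ and $0\le b_t\le2\Lambda$. This proves the first assertion.

We expand~\eqref{eq:product} in powers of $\theta$. After division by $\Lambda$, the terms of degree at most two are
\[
1+\theta(\xi_t+S_t)+\frac{\theta^2}{2}\Big((\xi_t+S_t)^2-1-\sum_{i\in A_t}w_i^2\Big),
\]
and the others sum to at most $\sum_{j\ge3}(\theta W)^j/j!\le\theta^3W^3$ in absolute value. Adding $V_t+\mu Q_t-b_t$ and using $\Lambda\theta^2/2=2\mu p$, we get
\[
\Big|\,z_t-2\mu p\,(\xi_t+S_t)^2-\mu\big(Q_t-p\cdot\mathbf 1[t\text{ odd}]\big)\Big|\ \le\ \Lambda\theta^3W^3 .
\]
This gives (1). For (2), suppose first that $\xi_t+S_t\ne0$. As this number is an integer, the two main terms add up to at least $2\mu p-\mu p\ge\mu$. Suppose now that $\xi_t+S_t=0$. Then $Q_t\ge p\cdot\mathbf 1[t\text{ odd}]$, because for odd $t$ the step switches $p$ arms of $Q$ downwards. The inequality is strict since the step is not perfect, and so the main terms again add up to at least $\mu$.
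\end{proof}

\subsection{Hardness of exact computation}

We say that there is an \emph{accident} at time $t$ if $h^+$ or $h^-$ is rare at time $t$, or if a switch made at time $t$ fails. Under every policy this has probability at most $2\delta+4p\cdot2\eta\le2n\eta$.

\begin{lemma}\label{lem:yes}
If the game is winning, then there is a policy such that, for all $H$,
\[
C_H\le H\Big(C^*+O\Big(\frac{\mu}{nT}\Big)\Big)+O(n).
\]
\end{lemma}
\begin{proof}
The policy makes a regular step whenever this is possible. A regular step moves $N_t$ towards $B_t^*$, and so it preserves the bounds $p\le N_t\le3p$. Within these bounds a regular step is impossible in only two cases, which we call \emph{overshoots}:
\begin{itemize}
\item $t$ is even, $N_t=3p$, and $h^+$ is rare;
\item $t$ is odd, $N_t=p$, and $h^-$ is rare.
\end{itemize}
In an overshoot the policy switches no memory arm. It departs from the default only for the coin arm if $\xi_t=+1$, and only for the free arm if $\xi_t=-1$. Then exactly $m$ arms are active, and $e_t=K_t$.

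It remains to say which arms a regular step switches. Let $X_0$ be the set of the $p$ memory arms that are initially in state $1$. The policy starts in \emph{playing mode}, where it makes the moves of the winning strategy with the coins $\xi_t$. All these steps are perfect. As soon as it observes an accident, it enters \emph{repair mode}. There it prefers arms in $X_0$ for upward switches, and arms outside $X_0$ for downward switches. At the first even time at which $h^\pm$ are usual and the arms in state $1$ are exactly those of $X_0$, it starts playing again from $c_0$.

Three consecutive repair steps without accidents, the first of them odd, restore $X_0$. Indeed, the first leaves $p$ arms in state $1$. The second raises $2p$ arms, including all missing arms of $X_0$. The third lowers the $2p$ arms in state $1$ outside $X_0$. Consequently step $t$ is perfect unless there is an accident at one of the times $t-4,\ldots,t$. By Lemma~\ref{lem:z},
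\[
\E[z_t]\le\Lambda\theta^3W^3+O(\Lambda n\eta).
\]

Next, $e_t-K_tJ_t$ is at most $2$, and it is zero unless there is an overshoot at time $t$ with $J_t=0$. Suppose that this happens for an odd $t$; the even case is symmetric. Then $N_t=p$. Since the policy never switches downwards at even times, also $N_{t-1}=p$. Thus step $t-1$ was regular, it made at least $k-1$ switches, and all of them failed. It was not clean, as $J_t=0$, and so $h^+$ or $h^-$ was rare at time $t-1$. Moreover $h^-$ is rare at time $t$. The probability of all this is at most $2\delta\cdot2\eta^{k-1}\cdot\delta=O(\Lambda\eta)$. The lemma now follows from~\eqref{eq:errors} and~\eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:no}
If the game is losing, then for every policy and all $H$,
\[
C_H\ge H\Big(C^*+\frac{\mu}{2T}-O\Big(\frac{\mu}{nT}\Big)\Big)-O(n).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:I} and Lemma~\ref{lem:z}, and since $\mu\le\Lambda$,
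\begin{equation}\label{eq:lower}
e_t-K_tJ_t+z_t\ \ge\ I_t+\mu\cdot\mathbf 1[t\text{ is not perfect}]-5\Lambda\cdot\mathbf 1[t\text{ is not clean}]-\Lambda\theta^3W^3 .
\end{equation}
We first bound the number of steps that are not clean. Let $t\ge1$, and suppose that $I_{t-1}=I_t=0$ and that there is no accident at times $t-1$ and $t$. Then $J_{t-1}=J_t=0$, so both steps are regular. Hence $N_t=B^*_{t-1}$, and step $t$ is clean. Similarly, step $0$ is clean if $I_0=0$. Thus the number of steps before time $H$ that are not clean is at most $2\sum_{t<H}I_t$ plus twice the number of accidents. As $10\Lambda\le1$, the first and third terms of~\eqref{eq:lower} have expected sum at least $-O(\Lambda n\eta H)$.

We now bound the number of steps that are not perfect. Consider $T$ consecutive steps starting at a time $t\ge1$. Condition on the history before time $t$ and on the state of the memory at time $t$. If all $T$ steps are perfect, then by Lemma~\ref{lem:perfect} they form $T$ legal moves of the game, from the configuration represented at time $t$, with the coins $\xi_t,\ldots,\xi_{t+T-1}$. Each move is chosen from the coins seen so far and from randomness that is independent of the coins. The law of these $T$ coins is within total variation distance $3\theta T/2\le1/4$ of the uniform law. Since the game is losing, all $T$ steps are perfect with probability at most $1/2$.

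The expected number of steps before time $H$ that are not perfect is therefore at least $\frac12\lfloor(H-1)/T\rfloor$. Summing~\eqref{eq:lower} and using~\eqref{eq:errors} and~\eqref{eq:main} completes the proof.
\end{proof}

\begin{theorem}\label{thm:two}
\Po\ is EXPTIME-complete under polynomial-time many-one reductions, for both the average and the discounted cost. This holds even if every arm has two states, all costs lie in $[0,4]$, and $m=n/2$.
\end{theorem}
\begin{proof}
Membership is Observation~\ref{obs:upper}. For hardness, apply the construction to the game of Lemma~\ref{lem:linear}, and put $\tau=C^*+\mu/(4T)$. Recall that $n$ may be assumed large. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimal average cost is less than $\tau$ if $x\in L$, and greater than $\tau$ if $x\notin L$.

For the discounted cost take $\beta=1-\mu/(n^2T)$. By~\eqref{eq:abel}, a bound on $C_H$ of the form $Hg\pm O(n)$ for all $H$ gives the corresponding bound $g\pm O(n(1-\beta))$ on the discounted cost. Since $n(1-\beta)=\mu/(nT)$, the same threshold works.
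\end{proof}

The time hierarchy theorem~\cite{HS} and Observation~\ref{obs:index} now give an unconditional lower bound.

\begin{corollary}
There is a constant $c>0$ such that no deterministic algorithm solves \Po\ in time $O(2^{N^c})$ on two-state instances of length $N$. For the discounted cost, all arms of these instances are indexable.
\end{corollary}

\section{Approximating the optimal cost}\label{sec:approx}

The gap in Theorem~\ref{thm:two} is exponentially small. In this section we show that a few more states per arm give a gap of almost $1$, with only one active arm.

\subsection{Simulating a program with one active arm}

\begin{definition}[Flip program]
A \emph{flip program} has Boolean variables $y_i$, initially $0$, and a set of labels, one of which is the start label. Attached to each label is a set of instructions of the following kinds:
\begin{itemize}
\item $\mathsf{flip}(i,b,\ell')$, which requires $y_i=b$, sets $y_i=1-b$, and goes to label $\ell'$;
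\item $\mathsf{toss}(\ell_0,\ell_1)$, which goes to $\ell_0$ or $\ell_1$ with probability $1/2$ each;
\item $\mathsf{halt}$.
\end{itemize}
At each label the player chooses one of its instructions. She loses if there is none, or if the requirement of the chosen instruction is not met. No instruction may lead to its own label.
\end{definition}

\begin{lemma}\label{lem:program}
Given $x$ and $\kappa$, one can construct in polynomial time a flip program and a bound $T_1$, in binary, on the number of instructions in any run, with the following properties. If $x\in L$, the player can make sure that the program halts. If $x\notin L$, it halts with probability at most $2^{-\kappa}$ under every strategy.
\end{lemma}
\begin{proof}
The instruction $\mathsf{toss}(\ell,\ell)$ is a jump, and two jumps at one label give the player a free choice. To branch on $y_i$, attach $\mathsf{flip}(i,0,\cdot)$ and $\mathsf{flip}(i,1,\cdot)$ to one label, and follow each by the opposite flip. Omitting one of the opposite flips sets $y_i$ to a constant. Thus a program of polynomial size can obtain coin bits and prover bits, and evaluate a circuit gate by gate. We let it run the verifier of Lemma~\ref{lem:verifier} together with a step counter. After $T_0$ steps it halts if the verifier accepts, and otherwise it goes to a label without instructions.
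\end{proof}

Give the labels and the pairs $(i,b)$ distinct \emph{addresses} in $[M]$, and let $\varepsilon>0$ be small. Every arm has an absorbing state $\mathsf{crash}$, which costs $1$ under both actions. All other states cost nothing, and they are taken from the next table. Its first four rows form a \emph{receiving block} for the address $a$, and its last two rows form a \emph{sending block} for $a$.

\begin{center}
\begin{tabular}{l|l|l}
state & next state if passive & next state if active\\ \hline
$\mathsf{idle}$ & $\mathsf{idle}$ & $\mathsf{guard}$\\
$\mathsf{guard}$ & $\mathsf{crash}$ & $\mathsf{listen}$ with prob.\ $\varepsilon^{2a-1}$, else $\mathsf{guard}$\\
$\mathsf{listen}$ & $\mathsf{confirm}$ & $\mathsf{crash}$ with prob.\ $\varepsilon^{2a+1}$, else $\mathsf{listen}$\\
$\mathsf{confirm}$ & $\mathsf{crash}$ & continue\\ \hline
$\mathsf{wait}$ & $\mathsf{fire}$ with prob.\ $\varepsilon^{2a}$, else $\mathsf{wait}$ & $\mathsf{crash}$\\
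$\mathsf{fire}$ & $\mathsf{crash}$ & continue
\end{tabular}
\end{center}

Here ``continue'' leads to the first state of the next block of the arm. There is one arm for each variable and one for each instruction.
\begin{itemize}
\item The arm of $y_i$ alternates between receiving blocks for $(i,0)$ and $(i,1)$, starting with $(i,0)$.
\item The arm of $\mathsf{flip}(i,b,\ell')$ at label $\ell$ cycles through a receiving block for $\ell$, a sending block for $(i,b)$, and a sending block for $\ell'$.
\item The arm of $\mathsf{toss}(\ell_0,\ell_1)$ at label $\ell$ has a receiving block for $\ell$. It continues, with probability $1/2$ each, to the $\mathsf{wait}$ state for $\ell_0$ or for $\ell_1$. These share one $\mathsf{fire}$ state, which continues to $\mathsf{idle}$.
\item The arm of $\mathsf{halt}$ at label $\ell$ has a receiving block for $\ell$, whose $\mathsf{confirm}$ state continues to itself.
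\end{itemize}
Thus no arm has more than nine states. All arms start idle, except for one extra arm, which jumps from an unused label to the start label and starts in a $\mathsf{wait}$ state. We set $m=1$.

A \emph{call} to address $a$ is a situation in which one arm, the \emph{sender}, is in a $\mathsf{wait}$ state for $a$ and all other arms are idle. The call \emph{succeeds} if an idle arm with address $a$ is activated, this arm and the sender complete their blocks while no other arm moves, and the result is the next call. If the activated arm belongs to $\mathsf{halt}$, the result is instead that this arm is in $\mathsf{confirm}$ and all others are idle.

\begin{lemma}\label{lem:call}
Consider a call to address $a$.
\begin{enumerate}
\item If some idle arm has address $a$, the controller can activate any such arm and make the call succeed with probability at least $1-3\varepsilon$.
\item Under every policy, the probability that the call neither succeeds nor leads to a crash is at most $3\varepsilon$.
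\end{enumerate}
The outcome is determined within $O(\varepsilon^{-2M})$ expected steps.
\end{lemma}
\begin{proof}
Let the call begin at time $0$. Activating the sender makes it crash, so suppose that an idle arm $U$ with address $a'$ is activated. From then on the controller has no choice if she is to avoid a crash. While the sender waits and $U$ is in $\mathsf{guard}$, she must activate $U$. The same holds when $U$ is in $\mathsf{listen}$: activating a third arm would put that arm in $\mathsf{guard}$ and $U$ in $\mathsf{confirm}$, and one of the two would crash in the next step. When the sender is in $\mathsf{fire}$ she must activate it, and then $U$ crashes unless it is in $\mathsf{listen}$. Finally she must activate $U$ in $\mathsf{confirm}$.

Let $G,G_1,G_2$ be independent geometric variables on $\{1,2,\ldots\}$ with parameters $\varepsilon^{2a}$, $\varepsilon^{2a'-1}$ and $\varepsilon^{2a'+1}$. They describe the time spent in $\mathsf{wait}$, the time spent in $\mathsf{guard}$, and the time after which $\mathsf{listen}$ would crash. The forced play avoids a crash exactly when $G_1<G\le G_1+G_2$. A geometric variable with parameter $u$ is at most an independent variable $Z\geq 0$ with probability at most $u\,\E[Z]$. We distinguish three cases.
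\begin{itemize}
\item If $a'=a$, a crash requires $G\le G_1$ or $G_2\le G$. This has probability at most $2\varepsilon$.
\item If $a'>a$, avoiding a crash requires $G_1\le G$. This has probability at most $\varepsilon$.
\item If $a'<a$, avoiding a crash requires $G\le G_1+G_2$. This has probability at most $2\varepsilon$.
\end{itemize}
If $a'=a$ and there is no crash, the call succeeds unless the sender has entered a second sending block and leaves its $\mathsf{wait}$ state while $U$ confirms. This has probability at most $\varepsilon^2$. In all cases the outcome is determined by time $G+O(1)$.
\end{proof}

\subsection{Hardness of approximation}

\begin{theorem}\label{thm:gap}
Consider restless bandits with $m=1$, at most nine states per arm, and costs in $\{0,1\}$. Given such an instance and an integer $\kappa$ in unary, it is EXPTIME-hard to distinguish $\OPT\le2^{-\kappa}$ from $\OPT\ge1-2^{-\kappa}$, for both the average and the discounted cost.
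\end{theorem}
\begin{proof}
Take the program of Lemma~\ref{lem:program} with $\kappa+1$ in place of $\kappa$. Let $n$ be the number of arms, and put $\varepsilon=2^{-\kappa}/(12n(2T_1+1))$. A sequence of successful calls is a run of the program. A call to a label lets the controller choose an instruction, and a call to $(i,b)$ can succeed only if $y_i=b$, in which case it flips $y_i$. A run involves at most $2T_1+1$ calls, so the errors of Lemma~\ref{lem:call} add up to at most $2^{-\kappa}/(4n)$.

If $x\in L$, the controller follows a strategy that makes the program halt, and then activates the halting arm forever. With probability at least $1-2^{-\kappa}/(4n)$ no arm ever crashes. As a step costs at most $n$, the cost is at most $2^{-\kappa}$ under both criteria.

Let $x\notin L$, and fix any policy. Its choices in the successful calls define a randomized strategy for the program, because each toss is independent of everything before it. Let $Z$ be the time at which a call first turns out not to succeed, or the program halts. By Lemmas~\ref{lem:program} and~\ref{lem:call}, an arm has crashed by time $Z$ with probability at least $1-2^{-\kappa-1}-2^{-\kappa-2}$. A crash is permanent, so this probability is a lower bound on the average cost. The discounted cost is at least this probability minus $(1-\beta)\E[Z]$. Since $\E[Z]=O(T_1\varepsilon^{-2M})$, we can choose $\beta$ with polynomially many bits such that $(1-\beta)\E[Z]\le2^{-\kappa-2}$.
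\end{proof}

A bypass of known cost, as in~\cite{Akrida}, transfers the result from values to actions.

\begin{corollary}
\Pt\ is EXPTIME-hard for $\alpha=1/4$, on the instances of Theorem~\ref{thm:gap}.
\end{corollary}
\begin{proof}
Take $\kappa=4$, and add a new start label with two jumps. The first leads to the old start label. The second leads to a toss between halting and a label without instructions. At the latter label a crash is all but unavoidable, and the controller can keep the cost at $1$ per step by activating the sender forever.

By the estimates in the proof of Theorem~\ref{thm:gap}, the best cost after activating the arm of the second jump is within $1/16$ of $1/2$. After activating the arm of the first jump, it is at most $1/16$ if $x\in L$ and at least $15/16$ if $x\notin L$. Every other first action costs at least $15/16$. Hence a solution of \Pt\ is the arm of the first jump if and only if $x\in L$.
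\end{proof}

\begin{remark}
Both reductions use exponentially small transition probabilities and, for the discounted cost, a factor $\beta$ exponentially close to $1$. Some growth of the numerical data is necessary. If all arms come from a fixed finite list, then it suffices to count the arms of each kind in each state, and \Po\ is solvable in polynomial time. Our results do not determine the complexity of two-state instances when $m=1$, when $\beta$ is fixed, or when an inverse polynomial additive error is allowed.
\end{remark}

\end{document}
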